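\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A short proof for Boussinesq temperature patches]
{A short proof of global regularity and of the infinite Prandtl
number limit for 2D Boussinesq temperature patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazar, Xue and Yang recently proved that temperature patches of the
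non-diffusive Boussinesq system on $\R^2$, with dissipation
$\Lambda^{2\alpha}$ and $\frac12<\alpha\le1$, keep their $C^{1,\gamma}$
and $C^{2,\gamma}$ boundary regularity for all $0<\gamma\le1$, uniformly
in the Prandtl number. They also proved convergence to the
Stokes-transport system. We give a short proof of these results, and of
the underlying well-posedness theorem, in their full generality.
It rests on a Duhamel formula along particle trajectories and a Leibniz
rule for commutator kernels. It needs no paradifferential calculus and
treats all values of $\alpha$ and $\gamma$ together, including the
endpoints $W^{2,\infty}$ and $W^{3,\infty}$. The infinite Prandtl number
limit follows from Gronwall's inequality for the flow maps, which also
gives a rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem and the objective}
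We consider the Boussinesq system without thermal diffusion on $\R^2$,
\begin{equation}\tag{B$_\alpha$}\label{B}
\left\{
\begin{aligned}
 \p_t\theta+u\cdot\nabla\theta&=0,\\
 \eps(\p_tu+u\cdot\nabla u)+\Lambda^{2\alpha}u+\nabla\pi&=\theta e_2,
 \qquad \Div u=0,\\
 (u,\theta)|_{t=0}&=(u_0,\theta_0).
\end{aligned}
\right.
\end{equation}
Here $u$ is the velocity, $\theta$ the temperature, $\pi$ the pressure,
and $\Lambda=(-\Delta)^{1/2}$. Throughout,
\[
 \eps=\frac1{\mathrm{Pr}}\in(0,1],\qquad \beta:=2\alpha\in(1,2].
\]
A temperature patch is a datum $\theta_0=\bar\theta_0\mathbf 1_{D_0}$,
with $D_0$ a bounded simply connected domain. One asks whether the
transported domain stays as smooth as $D_0$, and what happens as
$\eps\to0$. Lazar, Xue and Yang \cite{LXY26} answered both questions
for boundaries of class $C^{1,\gamma}$ and $C^{2,\gamma}$,
$0<\gamma\le1$. We know of no other proof that covers this range.
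Our objective is a simpler proof of all four of their theorems.
No result of \cite{LXY26} is used.

\subsection{Well-posedness and estimates uniform in the Prandtl number}
For $\alpha=1$, global regularity for smooth data is due to Chae
\cite{Chae} and Hou and Li \cite{HL}. Hmidi, Keraani and Rousset
\cite{HKR} treated $\alpha=\frac12$, and Khor and Xu \cite{KX} treated
bounded integrable temperatures for $\frac12<\alpha<1$.
Estimates uniform in $\eps$ were obtained in \cite{LXY25}, except for
$\alpha=1$ on $\R^2$, and in \cite{LXY26} for all $\frac12<\alpha\le1$.

We work with distributional solutions, the momentum equation being
tested against divergence-free fields, in the class
\begin{equation}\label{class}
 \theta\in L^\infty_T(L^1\cap L^\infty),\qquad
 u\in L^\infty_TW^{1,p},\qquad \nabla u\in L^1_TL^\infty .
\end{equation}
Such a velocity has a measure-preserving flow $X_t$. The Lipschitz
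constants of $X_t^{\pm1}$ are at most $\exp\|\nabla u\|_{L^1_TL^\infty}$,
and $\theta(t)=\theta_0\circ X_t^{-1}$.

\begin{theorem}[{\cite[Theorem 1.1]{LXY26}}]\label{thm:wp}
Let $\theta_0\in L^1\cap L^\infty$, and let $u_0\in W^{1,p}$ be
divergence-free, with $2\le p<\infty$. Then \eqref{B} has exactly one
global solution that satisfies \eqref{class} for all $T$.
Its velocity lies in $\widetilde L^1_TB^\beta_{\infty,\infty}$, and in
$L^1_TB^\beta_{\infty,\infty}$ if $p>2$. The following hold with bounds
independent of $\eps$.
\begin{enumerate}
\item[(a)] $\nabla u\in\widetilde L^1_TB^{\beta-1}_{\infty,\infty}$,
and $\nabla u\in L^1_TB^{\beta-1}_{\infty,\infty}$ if $p>2$.
\item[(b)] $\nabla u\in L^\infty_TL^p$, unless $\beta=p=2$.
\item[(c)] $u\in L^\infty_TL^Q$ for $p<Q<\infty$, provided that either
$\alpha<1$ and $Q>\frac1{1-\alpha}$, or $\alpha=1$, $\int\theta_0=0$
and $|x|\theta_0\in L^1$.
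\end{enumerate}
\end{theorem}

\subsection{Regularity of the patch boundary}
For Euler vortex patches, persistence of H\"older regularity was proved
by Chemin \cite{Chemin} and by Bertozzi and Constantin \cite{BC}.
For \eqref{B} with $\alpha=\eps=1$, Danchin and Zhang \cite{DZ} treated
$C^{1,\gamma}$ boundaries, Gancedo and Garc\'ia-Ju\'arez \cite{GG}
reached $W^{2,\infty}$ and $C^{2,\gamma}$, and Chae, Miao and Xue
\cite{CMX} treated every $C^{k,\gamma}$, always with $\gamma<1$.
For $\alpha<1$, the results of \cite{KX,LXY25} require
$\gamma\le2\alpha-1$. For $k=1,2$ these restrictions were removed in
\cite{LXY26}. See \cite{MY} for the three-dimensional problem.

We use the geometric setting of \cite{LXY26}. Let $k\in\{1,2\}$,
$0<\gamma\le1$ and $\p D_0\in C^{k,\gamma}$, where
$C^{k,1}=W^{k+1,\infty}$. Write $D_0=\{\varphi_0>0\}$, where
$\varphi_0\in C^{k,\gamma}(\R^2)$ is constant near infinity and has no
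critical point on $\p D_0=\{\varphi_0=0\}$. Put
$W_0=\nabla^\perp\varphi_0$. After multiplying $\varphi_0$ by a positive
constant, we may parametrize $\p D_0$ bijectively by
$z_0\colon\R/\Z\to\p D_0$ with $z_0'=W_0\circ z_0$.
For the profile, $C^\mu$ denotes the H\"older space, with the convention
that $C^0$ means bounded and $C^1$ means Lipschitz.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{LXY26}}]\label{thm:patch}
Let $\theta_0=\bar\theta_0\mathbf 1_{D_0}$, with
$\p D_0\in C^{k,\gamma}$ and $\bar\theta_0\in C^\mu(\overline{D_0})$,
where $0\le\mu<2$ and
\begin{equation}\label{hyp:mu}
 \mu+\beta\ge k+\gamma,\qquad\text{with strict inequality if }\gamma=1.
\end{equation}
Let $u_0\in W^{1,p}$, $2\le p<\infty$, be divergence-free, and assume:
\begin{itemize}
\item if $k=1$, that $p>\frac2{\beta-\gamma}$;
\item if $k=2$, that $p>\frac2{\beta-1}$ and
$\nabla(W_0\cdot\nabla u_0)\in L^q$ for some
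$\frac2{\beta-\gamma}<q<\infty$.
\end{itemize}
Then $\theta(t)=(\bar\theta_0\circ X_t^{-1})\mathbf 1_{D(t)}$ with
$D(t)=X_t(D_0)$. The parametrization $z(t,\zeta)=X_t(z_0(\zeta))$ of
$\p D(t)$ satisfies
\begin{equation}\label{eq:bdry}
 \|\p_\zeta z(t)\|_{C^{k-1,\gamma}}\le C,\qquad
 |\p_\zeta z(t,\zeta)|\ge C^{-1}\qquad(0\le t\le T)
\end{equation}
for every $T$, with $C$ independent of $\eps$.
\end{theorem}

Each of the profile assumptions listed in
\cite[Theorems 1.2 and 1.3]{LXY26} is an instance of \eqref{hyp:mu}.
For $k=2$ we have exchanged the letters $p$ and $q$ of that paper.

\subsection{The infinite Prandtl number limit}
At $\eps=0$ the system becomes the Stokes-transport system
\begin{equation}\tag{ST$_\alpha$}\label{ST}
 \p_t\theta+u\cdot\nabla\theta=0,\qquad u=G*\theta,\qquad
 \theta|_{t=0}=\theta_0 .
\end{equation}
The Stokes kernel $G$ has Fourier transform
$|\xi|^{-\beta}(e_2-\xi_2\xi/|\xi|^2)$ on $\xi\ne0$. It is homogeneous
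of degree $\beta-2$ if $\beta<2$, while
$4\pi G(x)=x_2x/|x|^2-(\frac12+\log|x|)e_2$ if $\beta=2$.
A \emph{normalized solution} is a weak solution of \eqref{ST} with
$\theta\in L^\infty_T(L^1\cap L^\infty)$ for all $T$. If $\alpha=1$,
the support of $\theta$ is also required to stay bounded on bounded
time intervals. This system was studied by Grayer II \cite{Gr} for
$\alpha=1$ and by Cobb \cite{Cobb} for $\alpha<1$. The limit $\eps\to0$
was justified on the torus in \cite{LXY25} and on the plane in
\cite{LXY26}.

\begin{theorem}[{\cite[Theorem 1.4]{LXY26}}]\label{thm:limit}
Let $(u_0^\eps,\theta_0)$ satisfy the assumptions of
Theorem~\ref{thm:patch} with $p>2$, the exponents and bounds being
independent of $\eps$. Let $(u^\eps,\theta^\eps)$ solve \eqref{B}.
Then \eqref{ST} has a unique normalized solution $(u,\theta)$, and the
conclusions of Theorem~\ref{thm:patch} hold for it.
There are absolutely continuous paths $a^\eps$, with $a^\eps(0)=0$,
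such that as $\eps\to0$
\begin{align*}
 \Theta^\eps(t,x)&:=\theta^\eps(t,x+a^\eps(t))\longrightarrow\theta
 &&\text{in }C([0,T];L^r(\R^2)),\\
 U^\eps(t,x)&:=u^\eps(t,x+a^\eps(t))-\dot a^\eps(t)
 \rightharpoonup^* u
 &&\text{in }L^\infty(0,T;W^{1,p}(B)),
\end{align*}
for all $T$, all $1\le r<\infty$ and all discs $B$.
If $\alpha<1$ or $\int\theta_0=0$, one can take $a^\eps=0$.
\end{theorem}

Our proof shows in addition that the flow maps converge at an algebraic
rate; see \eqref{eq:rate}.

\subsection{Ideas of the proof and organization}
We write $u=v+w$, where $v=G*\theta$ is the Stokes velocity.
The vorticity $\Gamma$ of $w$ is the good unknown of \cite{HKR}, also
used in \cite{KX,CMX,LXY25,LXY26}. Three observations shorten the
analysis.

First, we evaluate each dyadic block of $\Gamma$ along a particle
trajectory and apply Duhamel's principle. The resulting formula
\eqref{eq:duhamel} contains only smooth kernels and differences of $u$.
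It gives at once the uniform Lipschitz bound, the regularity of $w$,
and the smallness of $\nabla w$ as $\eps\to0$. Because of this smallness,
the Boussinesq flow almost solves the Lipschitz ordinary differential
equation satisfied by the Stokes-transport flow. This proves
Theorem~\ref{thm:limit}.

Second, the derivative $\p_W$ along the transported tangent field
commutes with the flow. So we can differentiate the formula for
$\Gamma$ instead of its equation. The commutator
$[\Lambda^{2\alpha},\p_W]$ never appears, and only Lipschitz regularity
of $W$ is needed, even at the endpoint $W^{3,\infty}$.

Third, in the block of $v$ at frequency $2^j$ we mollify the profile,
but not the domain, at scale $2^{-j}$. By \eqref{hyp:mu}, the errors add
up to a $C^{k,\gamma}$ field, and all tangential derivatives of the
temperature that remain are bounded functions. Then $W$ and $\p_WW$
solve linear equations with one and the same operator, which is bounded
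on both $L^\infty$ and $C^{0,\gamma}$. Bounded solutions of such
equations are automatically $C^{0,\gamma}$, so we can argue on the weak
solution itself.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{>{\raggedright\arraybackslash}p{.2\textwidth}|
>{\raggedright\arraybackslash}p{.4\textwidth}|
>{\raggedright\arraybackslash}p{.29\textwidth}}
\hline
&\textbf{Proof in \cite{LXY26}}&\textbf{Present proof}\\ \hline
Lipschitz bound&Besov commutator and smoothing estimates
 &Formula \eqref{eq:duhamel}\\ \hline
Uniqueness&Endpoint Besov estimates, Osgood's lemma
 &Gronwall's inequality in $L^p$\\ \hline
Boundary estimates&Four ranges of $(\alpha,\gamma)$ for each $k$;
 regularization of the striated data
 &One identity for each $k$\\ \hline
Limit $\eps\to0$&Compactness, then identification of the velocity and
 tangent fields&The flows form a Cauchy family\\ \hline
\end{tabular}
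\end{center}

Several ingredients are borrowed. Freezing a drift along its flow, and
combining Duhamel's formula with dyadic blocks, are known methods in
Schauder theory \cite{CMP,HWZ}. The kernel form of tangential
derivatives goes back to \cite{BC}, and the case $n=1$ of
\eqref{eq:leibniz} occurs, for singular kernels, in the proof of
\cite[Lemma 2.10]{LXY26}. The use of \eqref{eq:max} to compare flows
comes from \cite{CDL}. From \cite{LXY26} we also keep the use of two
Lebesgue exponents when $\beta=p=2$, the semigroup proof of
Theorem~\ref{thm:wp}(c), and the identity
$W_0\mathbf 1_{D_0}=\nabla^\perp(\varphi_0)_+$.
Lemma~\ref{lem:F} is essentially the estimate used there for uniqueness
in \eqref{ST}; see also \cite{MS}.

Section~\ref{sec:tools} contains two elementary lemmas.
Theorem~\ref{thm:wp} is proved in Section~\ref{sec:wp},
Theorem~\ref{thm:patch} in Sections~\ref{sec:C1} and~\ref{sec:C2}, and
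Theorem~\ref{thm:limit} in Section~\ref{sec:limit}.

\medskip\noindent\textbf{Notation.}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$,
$L^r_TE=L^r(0,T;E)$, $H^\infty=\bigcap_mH^m$, $\omega=\curl u$ and
$D_t=\p_t+u\cdot\nabla$. H\"older norms include the supremum norm.
For a bounded divergence-free field $W$ we put $\p_Wf=\Div(Wf)$, which
equals $W\cdot\nabla f$ if $f\in W^{1,1}_{\rm loc}$. Unless stated
otherwise, constants depend only on $T$, $\alpha$, the exponents, the
fixed kernels and domain, and bounds for the data, and not on $\eps$
or $j$.

\section{Tools}\label{sec:tools}

\subsection{Dyadic kernels and classical inequalities}
Let $\Delta_j$, $j\in\Z$, be the homogeneous Littlewood-Paley blocks,
and let $\Delta_{<0}=\mathrm{Id}-\sum_{j\ge0}\Delta_j$. The norm of
$B^s_{\infty,\infty}$ is
$\|\Delta_{<0}f\|_\infty+\sup_{j\ge0}2^{js}\|\Delta_jf\|_\infty$.
Replacing $L^\infty$ by $L^1_TL^\infty$ gives the norm of
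$\widetilde L^1_TB^s_{\infty,\infty}$. Put
\[
 |F|_j:=\|F\|_\infty+2^{-j}\|\nabla F\|_\infty .
\]
Since $|F(x)-F(y)|\le2|F|_j\min\{1,2^j|x-y|\}$, we have
\begin{equation}\label{eq:sum}
 \Big\|\sum_{j\ge0}F_j\Big\|_{C^{0,\gamma}}\le
 \begin{cases}
 C\sum_{j\ge0}2^{j\gamma}|F_j|_j,&0<\gamma\le1,\\[1mm]
 C\sup_{j\ge0}2^{j\gamma}|F_j|_j,&0<\gamma<1.
 \end{cases}
\end{equation}

Let $\mathcal S_0$ be the set of scalar or tensor-valued $h$ with
$\widehat h\in C_c^\infty(\R^2\setminus\{0\})$, and write
$h_j=2^{2j}h(2^j\cdot)$. A kernel has \emph{frequency $2^j$ and size
$b$} if it equals $b\,2^{2j}g(2^j\cdot)$, with $g$ in a fixed bounded
subset of the Schwartz class. Let $K=\curl G$, the kernel of
$\p_1\Lambda^{-\beta}$. By scaling on the Fourier side, the kernels
\begin{equation}\label{eq:sizes}
 G^j:=\Delta_jG,\qquad K^j:=\Delta_jK,\qquad
 e^{-\tau\Lambda^\beta}h_j\quad(h\in\mathcal S_0,\ \tau\ge0)
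\end{equation}
have frequency $2^j$ and respective sizes $2^{-j\beta}$,
$2^{j(1-\beta)}$ and $e^{-c2^{j\beta}\tau}$, with $c=c(h,\beta)>0$.
Each derivative multiplies the size by $2^j$. We also have
$|\nabla^nG(x)|\le C|x|^{\beta-2-n}$ for $n=1,2$, and
\begin{equation}\label{eq:I}
 If:=|x|^{\beta-3}*|f|\qquad\text{satisfies}\qquad
 \|If\|_\infty\le C\|f\|_{L^1\cap L^\infty}.
\end{equation}

We use the Sobolev, Morrey and Gagliardo-Nirenberg inequalities, and
the boundedness on $L^r$, $1<r<\infty$, of the Riesz transforms and of
the maximal operator $M$. For $f\in W^{1,1}_{\rm loc}$ and $x,y$ outside
a null set, one has \cite{Haj}
\begin{equation}\label{eq:max}
 |f(x)-f(y)|\le C|x-y|\big(M|\nabla f|(x)+M|\nabla f|(y)\big).
\end{equation}
Finally, Young's inequality and scaling give
\begin{equation}\label{eq:heat}
 \|\nabla^ne^{-\tau\Lambda^\beta}f\|_r
 \le C\tau^{-(n+\frac2s-\frac2r)/\beta}\|f\|_s,
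 \qquad n=0,1,\quad 1\le s\le r\le\infty .
\end{equation}

\subsection{Commutator kernels}
For a kernel $\phi$ and vector fields $A_1,\dots,A_n$, define
\[
 \phi[A_1,\dots,A_n]f(x):=\int\nabla^n\phi(x-y)
 \big(A_1(x)-A_1(y),\dots,A_n(x)-A_n(y)\big)f(y)\dd y,
\]
where $\nabla^n\phi$ is regarded as an $n$-linear form. For $n=0$ this
is $\phi*f$, and for $n=1$ it is the commutator
$A\cdot\nabla(\phi*f)-\phi*\Div(Af)$. We only need $n\le2$.

\begin{lemma}\label{lem:kernel}
Let $\phi$ have frequency $2^j$ and size $b$. Then
\begin{align}
 \big|\phi[A_1,\dots,A_n]f\big|_j
 &\le Cb\,2^{2j/r}\|f\|_r\prod_i\|\nabla A_i\|_\infty,
 &&1\le r\le\infty,\label{eq:k1}\\
 \|\phi[A]f\|_\infty&\le Cb\,2^{2j/p}\|\nabla A\|_p\|f\|_\infty,
 &&2<p<\infty,\label{eq:k2}\\
 \|\phi[A]f\|_{\mathcal Y}&\le Cb\,2^j\|A\|_{\mathcal Y}\|f\|_\infty,
 &&\mathcal Y=L^\infty\text{ or }C^{0,\gamma},\ 0<\gamma\le1.
 \label{eq:k3}
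\end{align}
If $W$ is bounded and divergence-free, the $A_i$ are Lipschitz, and
$f,\p_Wf\in L^1+L^\infty$, then
\begin{equation}\label{eq:leibniz}
\begin{aligned}
 \p_W\big(\phi[A_1,\dots,A_n]f\big)={}&\phi[W,A_1,\dots,A_n]f
 +\sum_{i=1}^n\phi[A_1,\dots,\p_WA_i,\dots,A_n]f\\
 &+\phi[A_1,\dots,A_n]\p_Wf .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa(x,y)$ be the kernel of $\phi[A_1,\dots,A_n]$. Since
$|A_i(x)-A_i(y)|\le\|\nabla A_i\|_\infty|x-y|$,
\[
 |\kappa|+2^{-j}|\nabla_{x,y}\kappa|
 \le Cb\,2^{2j}(1+2^j|x-y|)^{-3}\prod_i\|\nabla A_i\|_\infty .
\]
H\"older's inequality gives \eqref{eq:k1}. Using instead Morrey's
inequality $|A(x)-A(y)|\le C|x-y|^{1-2/p}\|\nabla A\|_p$ gives
\eqref{eq:k2}.

Estimate \eqref{eq:k3} is clear for $L^\infty$, and then follows from
\eqref{eq:k1} for $C^{0,1}$. For $\gamma<1$ and an increment of length
$d$, mollify $A$ at scale $d$ to write $A=A'+A''$ with
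$\|A'\|_\infty+d\|\nabla A''\|_\infty\le Cd^\gamma\|A\|_{C^{0,\gamma}}$.
Then apply the $L^\infty$ bound to $A'$ and \eqref{eq:k1} to $A''$.

For \eqref{eq:leibniz}, the Lipschitz function $\kappa(x,\cdot)$ is an
admissible test function for $\p_Wf$, by truncation and mollification.
Hence, for almost every $x$,
\[
 \p_W\!\int\kappa f\dd y-\int\kappa\,\p_Wf\dd y
 =\int\big[(W(x)\cdot\nabla_x+W(y)\cdot\nabla_y)\kappa\big]f(y)\dd y .
\]
The derivation on the right sends $x-y$ to $W(x)-W(y)$, and
$A_i(x)-A_i(y)$ to $\p_WA_i(x)-\p_WA_i(y)$. The product rule finishes
the proof.
\end{proof}

\subsection{A linear equation along the flow}
\begin{lemma}\label{lem:ode}
Let $X_t$ be the flow of a field $u\in L^1_TW^{1,\infty}$, and let
$0<\gamma\le1$. Let $\LL(t)$ be linear operators of norm at most
$\ell(t)$ on both $L^\infty$ and $C^{0,\gamma}$, with
$\ell\in L^1(0,T)$. Suppose that $A\in L^\infty_TL^\infty$ satisfies
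\[
 A(t)\circ X_t=A_0+\int_0^t(\LL A+F)(s)\circ X_s\dd s,\qquad
 A_0\in C^{0,\gamma},\quad F\in L^1_TC^{0,\gamma}.
\]
Then $\sup_{t\le T}\|A(t)\|_{C^{0,\gamma}}\le
C(\|A_0\|_{C^{0,\gamma}}+\|F\|_{L^1_TC^{0,\gamma}})$, where $C$ depends
only on $\|\ell\|_{L^1}$ and $\|\nabla u\|_{L^1_TL^\infty}$.
\end{lemma}

\begin{proof}
Composition with $X_t^{\pm1}$ is bounded on both spaces. Substitute the
equation into itself $n$ times. The term that still contains $A$ has
$L^\infty$ norm $O(\|\ell\|_{L^1}^n/n!)$, so $A$ is the sum of its
Picard series. The $n$th term of this series is bounded in
$C^{0,\gamma}$ by $C^{n+1}\|\ell\|_{L^1}^n/n!$ times the norm of the data.
\end{proof}

\section{Global well-posedness}\label{sec:wp}

\subsection{The good unknown}
Let $(u,\theta)$ be a solution in the class \eqref{class}. Define
\[
 \nabla v:=\nabla G*\theta,\qquad \nabla w:=\nabla u-\nabla v,\qquad
 \Gamma:=\omega-K*\theta,\qquad H:=-K[u]\theta .
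\]
These make sense by \eqref{eq:I}. The fields $v$ and $w$ themselves are
not used before Section~\ref{sec:limit}. By the Biot-Savart law,
$\Delta_j\nabla w=h_j*\Gamma$ for a fixed $h\in\mathcal S_0$.
Differentiating
\[
 (K*\theta)(t,X_t(x))=\int K\big(X_t(x)-X_t(y)\big)\theta_0(y)\dd y
\]
in time gives $D_t(K*\theta)=K[u]\theta$. The differentiated integral
converges absolutely by \eqref{eq:I}. The vorticity equation reads
$\eps D_t\omega+\Lambda^\beta\omega=\p_1\theta=\Lambda^\beta(K*\theta)$.
Therefore
\begin{equation}\label{eq:Gamma}
 \p_t\Gamma+\Div(u\Gamma)+\eps^{-1}\Lambda^\beta\Gamma=H .
\end{equation}

Put $p_*=4$ if $\beta=p=2$, and $p_*=p$ otherwise. This ensures that
$|x|^{\beta-3}\in L^1+L^{p_*}$. Let
\[
 E:=L^p+L^{p_*},
\]
so that $E=L^p$ except in that one case.

\begin{lemma}\label{lem:E}
Every solution in the class \eqref{class} satisfies
$\|\nabla v\|_\infty+\|\nabla v\|_E\le C$ and
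$\|H\|_E\le C\|\nabla u\|_E$. If it also belongs to
$C([0,T];H^\infty)$, then
\begin{equation}\label{eq:E}
 \|\nabla u\|_{L^\infty_TE}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Young's inequality gives $\|If\|_E\le C\|f\|_{L^1\cap L^p}$. Together
with \eqref{eq:I}, this bounds $\nabla v$. With $g=M|\nabla u|$,
inequality \eqref{eq:max} gives
\[
 |H|\le Cg\,I\theta+CI(g\theta).
\]
Since $\|g\theta\|_{L^1\cap L^p}\le C\|g\|_E\le C\|\nabla u\|_E$, the
bound on $H$ follows.

For smooth $u$, the solution operator of the left side of
\eqref{eq:Gamma} is a contraction on $L^r$ for $2\le r<\infty$, because
$\int|f|^{r-2}f\,\Lambda^\beta f\ge0$ \cite{CC}. It is therefore a
contraction on $E$. Also
$\|\nabla u\|_E\le C\|\omega\|_E\le C(1+\|\Gamma\|_E)$. Thus
$\|\Gamma(t)\|_E\le C+C\int_0^t(1+\|\Gamma\|_E)\dd s$, and Gronwall's
inequality gives \eqref{eq:E}.
\end{proof}

\subsection{Duhamel's formula along trajectories}
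Fix $h\in\mathcal S_0$ and $j\in\Z$, and set
$\phi^t=e^{-t\Lambda^\beta/\eps}h_j$. For $\phi\in\mathcal S_0$,
equation \eqref{eq:Gamma} shows that $\phi*\Gamma$ is smooth in space
and absolutely continuous in time, with
\[
 D_t(\phi*\Gamma)+\eps^{-1}(\Lambda^\beta\phi)*\Gamma
 =\phi[u]\Gamma+\phi*H .
\]
In the derivative of $s\mapsto(\phi^{t-s}*\Gamma(s))\circ X_s$ the
dissipative terms cancel. Integrating over $[0,t]$, we obtain
\begin{equation}\label{eq:duhamel}
 (h_j*\Gamma)(t)\circ X_t=\phi^t*\Gamma_0
 +\int_0^t\big(\phi^{t-s}[u]\Gamma+\phi^{t-s}*H\big)(s)\circ X_s\dd s,
\end{equation}
where $\Gamma_0=\omega_0-K*\theta_0$. By \eqref{eq:sizes}, $\phi^t$ has
frequency $2^j$ and size
\begin{equation}\label{eq:bj}
 b_j(t)=e^{-c2^{j\beta}t/\eps},\qquad\text{where}\qquad
 \int_0^\infty b_j\dd t=C\eps2^{-j\beta}.
\end{equation}

\begin{proposition}\label{prop:lip}
Let a solution in the class \eqref{class} satisfy \eqref{eq:E}. Then
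\begin{gather}
 \|\nabla u\|_{L^1_TL^\infty}\le C,\qquad
 \|\nabla w\|_{L^1_TL^\infty}\le C\eps^{2/(\beta p_*)},\label{eq:lip}\\
 \int_0^T|h_j*\Gamma|_j\dd t\le C2^{-j(\beta-2/p)}
 \qquad(h\in\mathcal S_0,\ j\ge0).\label{eq:blocks}
\end{gather}
\end{proposition}

\begin{proof}
Let $N=1+\|\nabla u\|_{L^1_TL^\infty}$, which is finite, and let
$\nu_j=2^{2j/p}+2^{2j/p_*}$. By Lemma~\ref{lem:E}, $\Gamma$ and $H$ are
bounded in $L^\infty_TE$. So \eqref{eq:k1} gives
$\|h_j*\Gamma\|_\infty\le C\nu_j$. Applied in \eqref{eq:duhamel}, it
also gives
\[
 \|h_j*\Gamma(t)\|_\infty\le C\nu_j\Big(b_j(t)
 +\int_0^tb_j(t-s)\big(1+\|\nabla u(s)\|_\infty\big)\dd s\Big).
\]
Integrating in $t$ and using \eqref{eq:bj}, we find
\begin{equation}\label{eq:min}
 \|h_j*\Gamma\|_{L^1_TL^\infty}
 \le C\nu_j\min\{1,\eps N2^{-j\beta}\},\qquad j\in\Z .
\end{equation}
Since $\nabla w\in E$, it is the sum of its homogeneous blocks.
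As $0<2/p_*\le2/p<\beta$, summing \eqref{eq:min} gives
\[
 \|\nabla w\|_{L^1_TL^\infty}
 \le C(\eps N)^{2/(\beta p)}+C(\eps N)^{2/(\beta p_*)} .
\]
Because $\nabla v$ is bounded, $N\le CN^{2/(\beta p)}$. The exponent is
less than one, so $N\le C$, and \eqref{eq:lip} follows. Finally,
\eqref{eq:min} for $h$ and for $\nabla h$ gives \eqref{eq:blocks}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wp}}
Let $\mathbb P$ be the Leray projector. Solutions in the class
\eqref{class} satisfy the usual mild formula
\begin{equation}\label{eq:mild}
 u(t)=e^{-t\Lambda^\beta/\eps}u_0+\int_0^t
 \mathbb P\,e^{-(t-s)\Lambda^\beta/\eps}
 \big(\eps^{-1}\theta e_2-\Div(u\otimes u)\big)(s)\dd s .
\end{equation}

\noindent\textbf{Step 1. The bounds follow from \eqref{eq:E}.}
Consider a solution as in Proposition~\ref{prop:lip}. Assertion (b) is
\eqref{eq:E}. We have $\|\Delta_{<0}\nabla u\|_\infty\le C$ and
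$\|\Delta_j\nabla v\|_\infty\le C2^{j(1-\beta)}$. The blocks of
$\nabla w$ obey \eqref{eq:blocks}, where $\beta-2/p\ge\beta-1$. If $p>2$
this inequality is strict, and we may sum in $j$ before integrating in
time. This proves (a). The Besov regularity of $u$ follows, since
$u\in L^\infty_TL^p$.

For $p\le Q<\infty$, use
$\|u\cdot\nabla u\|_Q\le\|\nabla u\|_\infty\|u\|_Q$ in \eqref{eq:mild}.
Gronwall's inequality gives
\begin{equation}\label{eq:LQ}
 \|u\|_{L^\infty_TL^Q}\le C+C\int_0^{T/\eps}
 \sup_{t\le T}\|e^{-\tau\Lambda^\beta}\theta(t)\|_Q\dd\tau .
\end{equation}
By \eqref{eq:heat}, the integrand is at most
$C\min\{1,\tau^{-(1-1/Q)/\alpha}\}$. This is integrable on $(0,\infty)$
if $\alpha<1$ and $Q>\frac1{1-\alpha}$. If $\alpha=1$ and
$\int\theta_0=0$, let $g_\tau$ be the heat kernel and write
\[
 e^{\tau\Delta}\theta(t)=\int\big(g_\tau(\cdot-X_t(y))
 -g_\tau(\cdot-X_t(0))\big)\theta_0(y)\dd y .
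\]
Its $L^Q$ norm is at most
$C\|\nabla g_\tau\|_Q\int|y||\theta_0|\le C\tau^{-3/2+1/Q}$, which is
integrable at infinity for $Q>2$. This proves (c).

\medskip\noindent\textbf{Step 2. Stability and uniqueness.}
Let $(u,\theta)$ and $(\tilde u,\tilde\theta)$ be two solutions in the
class \eqref{class}. In this step constants may depend on $\eps$ and on
the norms in \eqref{class}. Put
\[
 d(t)=\sup_{s\le t}\|(u-\tilde u)(s)\|_p,\qquad
 d_0=\|u_0-\tilde u_0\|_p+\|\theta_0-\tilde\theta_0\|_p .
\]
Gronwall's inequality gives
$|X_t-\tilde X_t|\le C\int_0^t|u-\tilde u|(s)\circ\tilde X_s\dd s$,
hence $\|X_t-\tilde X_t\|_p\le Cd(t)$. For smooth $\psi\in W^{1,p'}$,
inequality \eqref{eq:max} and conservation of measure yield
\begin{equation}\label{eq:dtheta}
\begin{aligned}
 \Big|\int(\theta-\tilde\theta)(t)\,\psi\Big|
 &=\Big|\int(\theta_0-\tilde\theta_0)\,\psi\circ X_t
 +\int\tilde\theta_0\,(\psi\circ X_t-\psi\circ\tilde X_t)\Big|\\
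 &\le d_0\|\psi\|_{p'}+Cd(t)\|\nabla\psi\|_{p'} .
\end{aligned}
\end{equation}
By duality and \eqref{eq:heat},
$\|e^{-\tau\Lambda^\beta}(\theta-\tilde\theta)(t)\|_p
\le d_0+C\tau^{-1/\beta}d(t)$.
Choose $r\in[p,\infty)$ with $\delta:=(1+2/r)/\beta<1$. Since
$u,\tilde u\in L^\infty_TL^r$, \eqref{eq:heat} also gives
\[
 \|e^{-\tau\Lambda^\beta}\Div(u\otimes u-\tilde u\otimes\tilde u)(t)\|_p
 \le C\tau^{-\delta}d(t).
\]
So \eqref{eq:mild} implies
$d(t)\le Cd_0+C\int_0^t(t-s)^{-\delta}d(s)\dd s$. By Gronwall's
inequality with an integrable kernel, $d(T)\le Cd_0$.
In particular, solutions are unique.

\medskip\noindent\textbf{Step 3. Existence.}
Fix $\eps$. Take divergence-free $u_0^n\in C_c^\infty$ converging to
$u_0$ in $W^{1,p}$, and let $\theta_0^n\in H^\infty$ be mollifications
of $\theta_0$. The classical energy method \cite[Chapter 3]{MB}, in
which the dissipation has a favorable sign, gives local $H^\infty$
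solutions. For integers $m\ge3$ they satisfy
\[
 \frac{\mathrm d}{\mathrm dt}\|(u^n,\theta^n)\|_{H^m}\le C_{m,\eps}
 \big(1+\|\nabla u^n\|_\infty+\|\nabla\theta^n\|_\infty\big)
 \|(u^n,\theta^n)\|_{H^m}.
\]
Lemma~\ref{lem:E} and \eqref{eq:lip} bound
$\int\|\nabla u^n\|_\infty\dd t$ on bounded intervals, and the flow then
bounds $\|\nabla\theta^n\|_\infty$. So these solutions are global.

They are bounded in the class \eqref{class}, uniformly in $n$, by
\eqref{eq:E}, \eqref{eq:lip}, and \eqref{eq:LQ} with $Q=p$.
When $\beta=p=2$ we also use the energy inequality
$\eps\frac{\mathrm d}{\mathrm dt}\|\omega^n\|_2^2\le\|\theta^n\|_2^2$.
By Step~2, $u^n$ converges in $C([0,T];L^p)$ to some $u$. By weak lower
semicontinuity and Fatou's lemma, $u$ satisfies \eqref{class} and
\eqref{eq:E}. Let $X_t$ be its flow and $\theta=\theta_0\circ X_t^{-1}$.
Estimate \eqref{eq:dtheta} uses only the transport equation, so it shows
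that $\theta^n\to\theta$ in distributions. Hence $(u,\theta)$ solves
\eqref{B}, and Step~1 applies to it. \qed

\section{Persistence of \texorpdfstring{$C^{1,\gamma}$}{C(1,gamma)}
boundary regularity}\label{sec:C1}

We assume the hypotheses of Theorem~\ref{thm:patch} and work with the
solution just constructed. The first two subsections apply to both
values of $k$.

\subsection{The tangent field}
By Theorem~\ref{thm:wp}(a), $\nabla u\in L^1_TC^{0,\delta}$ for
$0<\delta<\beta-1$, so $X_t$ is a $C^1$ diffeomorphism. Define $W$ by
$W(t)\circ X_t=W_0\cdot\nabla X_t$. Then $W$ is continuous,
$\|W\|_\infty\le C$, and
\begin{gather}
 W(t)\circ X_t=W_0+\int_0^t(\p_Wu)(s)\circ X_s\dd s,\label{eq:W}\\
 (\p_Wf)\circ X_t=\p_{W_0}(f\circ X_t).\label{eq:chain}
\end{gather}
For $f\in C^1$, \eqref{eq:chain} is the chain rule. Testing against
$C^1_c$ functions and changing variables extends it to all
$f\in L^1_{\rm loc}$ for which either side is locally integrable.
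With $f=1$, it shows that $\Div W=0$. Moreover,
\begin{equation}\label{eq:tangent}
 \p_\zeta z=W(t,z),\qquad
 |\p_\zeta z|\ge e^{-\|\nabla u\|_{L^1_TL^\infty}}|z_0'|\ge C^{-1}.
\end{equation}
Thus only the first bound in \eqref{eq:bdry} needs proof.

\subsection{Splitting the velocity}
Extend $\bar\theta_0$ to a function in $C^\mu(\R^2)$. Take an even
mollifier $\rho$, with $\rho_j=2^{2j}\rho(2^j\cdot)$, and put
\[
 \theta^j(t):=\big((\rho_j*\bar\theta_0)\mathbf 1_{D_0}\big)
 \circ X_t^{-1},\qquad j\ge0 .
\]
The field $W_0\mathbf 1_{D_0}=\nabla^\perp(\varphi_0)_+$ is
divergence-free. Hence
$\p_{W_0}(f\mathbf 1_{D_0})=(W_0\cdot\nabla f)\mathbf 1_{D_0}$ for
Lipschitz $f$. By \eqref{eq:chain} and the standard bounds for
mollifiers,
\begin{equation}\label{eq:thetaj}
 \|\theta-\theta^j\|_\infty\le C2^{-j\mu},\qquad
 \|\p_W^i\theta^j\|_\infty\le C2^{j(i-\mu)_+}\quad(0\le i\le k).
\end{equation}
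Let $\sigma:=\beta-(k-\mu)_+$. By \eqref{hyp:mu}, $\sigma\ge\gamma$,
and $\sigma>1$ if $\gamma=1$. So \eqref{eq:sum} shows that
\begin{equation}\label{eq:sigma}
 |F_j|_j\le C2^{-j\sigma}\ \text{ for all }j\ge0
 \quad\Longrightarrow\quad
 \Big\|\sum_{j\ge0}F_j\Big\|_{C^{0,\gamma}}\le C .
\end{equation}

Define $R$ by
\begin{equation}\label{eq:split}
 u=\sum_{j\ge0}G^j*\theta^j+R .
\end{equation}
The series and its gradient converge uniformly, since $\beta>1$.
We have $\nabla R=R_1+R_2$, where
\[
 R_1=\Delta_{<0}\nabla u+\sum_{j\ge0}\nabla G^j*(\theta-\theta^j),
 \qquad R_2=\sum_{j\ge0}\Delta_j\nabla w .
\]
All derivatives of $\Delta_{<0}\nabla u$ are bounded, by \eqref{eq:E}.
Also
$|\nabla^kG^j*(\theta-\theta^j)|_j\le C2^{j(k-\beta-\mu)}\le C2^{-j\sigma}$.
For $R_2$ we use \eqref{eq:sum}, \eqref{eq:blocks} and
$\beta-2/p>\gamma$. This gives
\begin{equation}\label{eq:R}
 \|R_1\|_{L^\infty_TC^{k-1,\gamma}}+\|R_2\|_{L^1_TC^{0,\gamma}}\le C .
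\end{equation}
Now set
\[
 \LL A:=\sum_{j\ge0}G^j[A]\theta^j+A\cdot\nabla R .
\]
By \eqref{eq:k3}, the $j$th term has operator norm at most
$C2^{j(1-\beta)}$ on $L^\infty$ and on $C^{0,\gamma}$. Together with
\eqref{eq:R}, this shows that $\LL$ satisfies the assumption of
Lemma~\ref{lem:ode}, with $\|\ell\|_{L^1}\le C$.

\subsection{Proof of Theorem~\ref{thm:patch} for
\texorpdfstring{$k=1$}{k=1}}
Apply \eqref{eq:leibniz} to each term of \eqref{eq:split}:
\begin{equation}\label{eq:dWu}
 \p_Wu=\LL W+\sum_{j\ge0}G^j*\p_W\theta^j .
\end{equation}
By \eqref{eq:k1} and \eqref{eq:thetaj},
$|G^j*\p_W\theta^j|_j\le C2^{-j\sigma}$. So the sum is bounded in
$C^{0,\gamma}$, by \eqref{eq:sigma}. Lemma~\ref{lem:ode}, applied to
\eqref{eq:W}, bounds $W$, and then \eqref{eq:dWu} bounds $\p_Wu$:
\begin{equation}\label{eq:k=1}
 \sup_{t\le T}\|W(t)\|_{C^{0,\gamma}}
 +\|\p_Wu\|_{L^1_TC^{0,\gamma}}\le C .
\end{equation}
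With \eqref{eq:tangent}, this proves \eqref{eq:bdry}. \qed

\section{Persistence of \texorpdfstring{$C^{2,\gamma}$}{C(2,gamma)}
boundary regularity}\label{sec:C2}

Let $k=2$. Then $\mu>2-\beta$ and $\beta-2/p>1$. So the hypotheses for
$(k,\gamma)=(1,1)$ hold, and \eqref{eq:k=1} is available in $C^{0,1}$.
Also $p>2$, so that $E=L^p$. By \eqref{eq:blocks}, both $\Gamma$ and
$R_2$ are bounded in $L^1_TC^{0,1}$. Thus
\begin{equation}\label{eq:known}
 \sup_{t\le T}\big(\|W\|_{C^{0,1}}+\|\nabla u\|_p+\|\Gamma\|_p
 +\|H\|_p\big)+\int_0^Tm\dd t\le C,
\end{equation}
where $m(t):=1+\|\nabla u\|_\infty+\|\nabla\p_Wu\|_\infty
+\|\nabla\Gamma\|_\infty$.

We first differentiate the source and the initial value in
\eqref{eq:duhamel}.

\begin{lemma}\label{lem:source}
We have $\|\p_WH(t)\|_\infty\le Cm(t)$ and
$\|\p_{W_0}\Gamma_0\|_{L^q+L^p+L^\infty}\le C$.
\end{lemma}

\begin{proof}
By scaling, $\sum_{j\in\Z}|\nabla^nK^j(x)|\le C|x|^{\beta-3-n}$ for
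$n=0,1$. Dominated convergence gives $H=-\sum_{j\in\Z}K^j[u]\theta$.
For $j<0$, estimate \eqref{eq:k1} with $r=1$ yields
$\|\p_W(K^j[u]\theta)\|_\infty\le Cm2^{j(4-\beta)}$.
For $j\ge0$, \eqref{eq:leibniz} gives
\[
 \p_W(K^j[u]\theta)=W\cdot\nabla\big(K^j[u](\theta-\theta^j)\big)
 +K^j[W,u]\theta^j+K^j[\p_Wu]\theta^j+K^j[u]\p_W\theta^j .
\]
By \eqref{eq:k1} and \eqref{eq:thetaj}, this is bounded by
$Cm2^{j(1-\beta+(1-\mu)_+)}$. The exponent is negative because
$\beta>1$ and $\mu>2-\beta$. Summing over $j$ proves the first bound.

The same computation at $t=0$, with the argument $u$ omitted, gives
$\|\p_{W_0}(K*\theta_0)\|_\infty\le C$. Finally,
\[
 \p_{W_0}\omega_0=\curl(W_0\cdot\nabla u_0)
 -\p_1W_0\cdot\nabla u_{0,2}+\p_2W_0\cdot\nabla u_{0,1}
\]
is bounded in $L^q+L^p$ by assumption.
\end{proof}

\begin{lemma}\label{lem:R2}
We have $\|\p_WR_2\|_{L^1_TC^{0,\gamma}}\le C$.
\end{lemma}

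\begin{proof}
Let $h\in\mathcal S_0$ and $j\ge0$. Put $r=\min\{p,q\}$ and
$\lambda=\beta-2/r$, so that $\lambda>\gamma$. By \eqref{eq:k1}, the
integrand in \eqref{eq:duhamel} is Lipschitz, with a constant integrable
in $s$. We may therefore apply $\p_{W_0}$ under the integral.
By \eqref{eq:chain} and \eqref{eq:leibniz},
\[
 \big(\p_W(h_j*\Gamma)\big)(t)\circ X_t
 =\phi^t[W_0]\Gamma_0+\phi^t*\p_{W_0}\Gamma_0
 +\int_0^tJ(t,s)\circ X_s\dd s .
\]
Here, with $\phi=\phi^{t-s}$ and all fields evaluated at time $s$,
\[
 J=\phi[W,u]\Gamma+\phi[\p_Wu]\Gamma+\phi[u]\p_W\Gamma
 +\phi[W]H+\phi*\p_WH .
\]
Estimate the third term of $J$ by \eqref{eq:k2} and every other term by
\eqref{eq:k1}. Using \eqref{eq:known} and Lemma~\ref{lem:source}, we get
\[
 \|\p_W(h_j*\Gamma)(t)\|_\infty
 \le C2^{2j/r}\Big(b_j(t)+\int_0^tb_j(t-s)m(s)\dd s\Big).
\]
By \eqref{eq:bj}, $\|\p_W(h_j*\Gamma)\|_{L^1_TL^\infty}\le C2^{-j\lambda}$.
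This also holds with $\p_ih$ in place of $h$, and
\[
 2^{-j}\p_i\p_W(h_j*\Gamma)=\p_W\big((\p_ih)_j*\Gamma\big)
 +2^{-j}\p_iW\cdot\nabla(h_j*\Gamma).
\]
Together with \eqref{eq:blocks}, this yields
$\int_0^T|\p_W(h_j*\Gamma)|_j\dd t\le C2^{-j\lambda}$.
Choose $h$ with $h_j*\Gamma=\Delta_j\nabla w$, and sum over $j\ge0$
using \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patch} for $k=2$]
The field $Z:=\p_WW$ is bounded, by \eqref{eq:known}, and
$Z_0=W_0\cdot\nabla W_0$ belongs to $C^{0,\gamma}$.
Applying $\p_{W_0}$ to \eqref{eq:W} gives
\[
 Z(t)\circ X_t=Z_0+\int_0^t(\p_W^2u)(s)\circ X_s\dd s .
\]
Identity \eqref{eq:dWu} holds here too, and $W$ and $\nabla R$ are
Lipschitz for almost every $t$. Differentiating it by \eqref{eq:leibniz},
we find
\[
 \p_W^2u=\LL Z+W\cdot\p_W\nabla R+\sum_{j\ge0}
 \big(G^j[W,W]\theta^j+2G^j[W]\p_W\theta^j+G^j*\p_W^2\theta^j\big).
\]
The second term is bounded in $L^1_TC^{0,\gamma}$, by \eqref{eq:R} and
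Lemma~\ref{lem:R2}. By \eqref{eq:k1} and \eqref{eq:thetaj}, the $j$th
summand $F_j$ satisfies $|F_j|_j\le C2^{j(2-\mu-\beta)}=C2^{-j\sigma}$.
So \eqref{eq:sigma} bounds the sum in $C^{0,\gamma}$, and
Lemma~\ref{lem:ode} gives
\[
 \sup_{t\le T}\|Z(t)\|_{C^{0,\gamma}}\le C .
\]

It remains to restrict to the boundary. Fix $t$, and let $\Phi_\eta$ be
the measure-preserving flow of the Lipschitz field $W(t)$. The identity
$W\circ\Phi_\eta=W+\int_0^\eta Z\circ\Phi_{\eta'}\dd\eta'$ holds almost
everywhere, and hence everywhere by continuity. By \eqref{eq:tangent},
$z(t,\cdot)$ is an orbit of $\Phi$. Therefore $\p_\zeta^2z=Z(t,z)$,
which proves \eqref{eq:bdry}.
\end{proof}

\section{Infinite Prandtl number limit}\label{sec:limit}

\subsection{The equation for the limiting flow}
For a measure-preserving homeomorphism $Y$ of $\R^2$, let
\[
 \FF(Y)(x):=\int G\big(Y(x)-Y(y)\big)\theta_0(y)\dd y .
\]
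We use the norm $\|Y\|_*:=\sup_x|Y(x)|/(1+|x|)$.

\begin{lemma}\label{lem:F}
If $\theta_0$ is bounded and compactly supported, then
$\|\FF(Y)-\FF(\tilde Y)\|_*\le C\|Y-\tilde Y\|_*$.
\end{lemma}

\begin{proof}
Two points $\xi,\xi'\ne0$ can be joined by a radial segment and a
circular arc, of total length at most $C|\xi-\xi'|$, that stay at
distance at least $\min\{|\xi|,|\xi'|\}$ from the origin. Hence
\[
 |G(\xi)-G(\xi')|\le C|\xi-\xi'|\big(|\xi|^{\beta-3}+|\xi'|^{\beta-3}\big).
\]
Take $\xi=Y(x)-Y(y)$ and $\xi'=\tilde Y(x)-\tilde Y(y)$ with
$y\in\operatorname{supp}\theta_0$. Then
$|\xi-\xi'|\le C(1+|x|)\|Y-\tilde Y\|_*$. Integrate against
$|\theta_0(y)|$, and apply \eqref{eq:I} to $\theta_0\circ Y^{-1}$ and to
$\theta_0\circ\tilde Y^{-1}$.
\end{proof}

A normalized solution of \eqref{ST} has a Lipschitz velocity, by
\eqref{eq:I}. Its temperature is therefore transported by the flow
$X_t$, and $\p_tX_t=\FF(X_t)$. By Lemma~\ref{lem:F} and Gronwall's
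inequality, there is at most one normalized solution.

\subsection{Proof of Theorem~\ref{thm:limit}}
Let $X^\eps_t$ be the flow of $u^\eps$; these maps are uniformly
bi-Lipschitz. Put $v^\eps=G*\theta^\eps$ and $w^\eps=u^\eps-v^\eps$.
Since $p>2$, Section~\ref{sec:wp} gives
\begin{equation}\label{eq:wsmall}
 \|\nabla w^\eps\|_{L^\infty_TL^p}\le C,\qquad
 \|\nabla w^\eps\|_{L^1_TL^\infty}\le C\eps^{1/(\alpha p)} .
\end{equation}
For any path $a^\eps$, the maps $Y_t^\eps=X_t^\eps-a^\eps(t)$ satisfy
\begin{equation}\label{eq:Y}
 \p_tY_t^\eps=\FF(Y_t^\eps)+f^\eps(t),\qquad
 f^\eps(t):=w^\eps(t)\circ X_t^\eps-\dot a^\eps(t).
\end{equation}

\noindent\textbf{Step 1. Choice of the frame.}
We choose $a^\eps$ so that, for some $\delta>0$,
\begin{equation}\label{eq:error}
 \operatorname*{ess\,sup}_{t\le T}\|f^\eps(t)\|_*\le C,\qquad
 \int_0^T\|f^\eps(t)\|_*\dd t\le C\eps^\delta .
\end{equation}
In general, take $a^\eps(t)=\int_0^tw^\eps(s,X^\eps_s(0))\dd s$. Then
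\[
 |f^\eps(t,x)|\le C\min\big\{|x|^{1-2/p}\|\nabla w^\eps\|_p,\
 |x|\,\|\nabla w^\eps\|_\infty\big\},
\]
so \eqref{eq:error} holds with $\delta=1/(\alpha p)$.

If $\alpha<1$ or $\int\theta_0=0$, take instead $a^\eps=0$, and fix $Q$
as in Theorem~\ref{thm:wp}(c). The temperature is supported in a disc of
radius $C$ about $X^\eps_t(0)$. Hence
$|v^\eps(t,x)|\le C(1+|x-X_t^\eps(0)|)^{-\nu}$, with $\nu=2-\beta$ if
$\beta<2$, and with $\nu=1$ if $\beta=2$ and the mean vanishes.
In both cases $\nu Q>2$. So $v^\eps$, and therefore $w^\eps$, is bounded
in $L^\infty_TL^Q$. Now \eqref{eq:error} follows from \eqref{eq:wsmall},
H\"older's inequality in time, and
\[
 \|w^\eps\|_\infty\le C\big(\|w^\eps\|_Q+\|\nabla w^\eps\|_p\big),\qquad
 \|w^\eps\|_\infty\le C\|w^\eps\|_Q^{\frac Q{Q+2}}
 \|\nabla w^\eps\|_\infty^{\frac2{Q+2}} .
\]

\noindent\textbf{Step 2. Convergence of the flows.}
By \eqref{eq:Y}, \eqref{eq:error}, Lemma~\ref{lem:F} and Gronwall's
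inequality,
$\|Y_t^\eps-Y_t^{\eps'}\|_*\le C(\eps^\delta+(\eps')^\delta)$.
Thus $Y^\eps$ has a limit $X$, and
\begin{equation}\label{eq:rate}
 \sup_{t\le T}\|Y_t^\eps-X_t\|_*\le C\eps^\delta .
\end{equation}
Since the $Y^\eps_t$ are uniformly bi-Lipschitz, their inverses converge
locally uniformly too. So $X_t$ is a measure-preserving bi-Lipschitz
homeomorphism. Passing to the limit in the integrated form of
\eqref{eq:Y} gives $\p_tX_t=\FF(X_t)$. Hence
$\theta=\theta_0\circ X_t^{-1}$ and $u=G*\theta$ form a normalized
solution with flow $X_t$. It is global, since $T$ is arbitrary.

The curves $Y_t^\eps\circ z_0$ satisfy \eqref{eq:bdry} uniformly in
$\eps$, and they converge uniformly to $X_t\circ z_0$. By the
Arzel\`a-Ascoli theorem they converge in $C^k$. The limit therefore
satisfies \eqref{eq:bdry}, also when $\gamma=1$.

\medskip\noindent\textbf{Step 3. Convergence of the fields.}
For $\psi\in C_c(\R^2)$, the functions $\psi\circ(Y_t^\eps)^{-1}$
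converge to $\psi\circ X_t^{-1}$ uniformly in $(t,x)$, with supports in
a fixed disc. Composition with a measure-preserving map is an isometry
of $L^r$. By density,
$\Theta^\eps=\theta_0\circ(Y^\eps_t)^{-1}\to\theta$ in $C([0,T];L^r)$
for $1\le r<\infty$.

Finally,
\[
 U^\eps=G*\Theta^\eps+f^\eps\circ(Y_t^\eps)^{-1}.
\]
Fix a disc $B$. The first term converges to $u$ uniformly on
$[0,T]\times B$, because $G\in L^2_{\rm loc}$ and the supports of
$\Theta^\eps$ are uniformly bounded. By \eqref{eq:error}, the second
term is bounded on $[0,T]\times B$ and tends to zero in
$L^1_TL^\infty(B)$. Moreover, $\nabla U^\eps$ is bounded in
$L^\infty_TL^p$. So $U^\eps$ is bounded in $L^\infty_TW^{1,p}(B)$ and
converges to $u$ in distributions. This gives the weak-$*$ convergence.
\qed

\end{document}
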